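\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{The converse problem for the two-component Gross--Pitaevskii system with a large coupling parameter in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every non-degenerate sign-changing solution $w$ of the scalar limit problem of the two-component Gross--Pitaevskii system generates a positive solution of the system for all large values of the coupling parameter $g$. The dimension and the smooth bounded domain are arbitrary, and nothing is assumed about the nodal set or the nodal domains of $w$. The solution converges uniformly at the exact rate $g^{-1/4}$. It is locally unique and has the Morse index of $w$ if the nodal set is regular. We show by an example that local uniqueness can fail otherwise.
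\end{abstract}

\noindent{\bf AMSC}: 35J57, 35B25, 35B51, 47H11

\section{Introduction}
\subsection{The problem}
Let $\Omega\subset\R^N$, $N\geq1$, be a bounded domain, and let $f,h$ be functions on $[0,\infty)$ with $f(0)=h(0)=0$. We study nonnegative solutions of
\begin{equation}\label{sys}
-\Delta u+f(u)+guv^2=0,\quad -\Delta v+h(v)+gvu^2=0\ \text{ in }\Omega;\qquad u=v=0\ \text{ on }\partial\Omega,
\end{equation}
for large $g$. For cubic $f$ and $h$ this system describes two Bose--Einstein condensates that repel each other strongly. Writing $w^\pm=\max(\pm w,0)$, the associated limit problem is
\begin{equation}\label{lim}
-\Delta w=G(w):=h(w^-)-f(w^+)\ \text{ in }\Omega;\qquad w=0\ \text{ on }\partial\Omega.
\end{equation}

\subsection{Known results}
Uniformly bounded solutions of \eqref{sys} are equicontinuous \cite{NTTV}, and uniformly Lipschitz in the interior \cite{SZ1}. Their limits as $g\to\infty$ have the form $(w^+,w^-)$ with $w$ solving \eqref{lim}; see \cite{DWZ} and also \cite{TT}. Near a regular zero of $w$ the transition takes place on the scale $g^{-1/4}$ and is governed by
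\begin{equation}\label{ode}
U''=UV^2,\qquad V''=VU^2\quad\text{in }\R,
\end{equation}
see \cite{BLWZ,SZ2,W}. We will use the following three results.
\begin{itemize}
\item[(A)] \cite{BLWZ,BTWW} System \eqref{ode} has a positive solution with $V(t)=U(-t)$, $U'>0$, and
\[
U(t)=t+k+O(e^{-ct^2}),\qquad V(t)=O(e^{-ct^2})\qquad\text{as }t\to+\infty.
\]
These relations can be differentiated. Up to exchanging the components, every positive solution is of the form $\lambda(U,V)(\lambda t+\tau)$ with $\lambda>0$, $\tau\in\R$.
\item[(B)] \cite{STTZ} If $u_g$, $v_g$, $-\Delta u_g+gu_gv_g^2$ and $-\Delta v_g+gv_gu_g^2$ are bounded in $L^\infty(D)$ uniformly in $g>0$, then $u_g,v_g$ are uniformly bounded in $C^{0,\alpha}_{loc}(D)$ for every $\alpha<1$.
\item[(C)] \cite[Cor.~1.2]{FS} A positive solution of $\Delta u=uv^2$, $\Delta v=vu^2$ in $\R^N$ with algebraic growth, such that $u-v\to\pm\infty$ uniformly as $x_N\to\pm\infty$, depends only on $x_N$.
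\end{itemize}

\subsection{The converse problem}
Which solutions of \eqref{lim} are limits of solutions of \eqref{sys}? For the Lotka--Volterra coupling $guv$, Dancer and Du \cite{DD} showed by degree theory that all non-degenerate sign-changing ones are. Their proof uses the cancellation of the coupling in the equation for $u-v$, which does not occur in \eqref{sys}. The same statement has been expected for \eqref{sys}, see \cite[Sec.~1.4]{CS}. Special solutions were continued by variational methods in \cite{D,WW}.

Casteras and Sourdis \cite{CS} treated radial solutions with one sign change, assuming that $w$ is non-degenerate and that $w^+$ and $w^-$ are also non-degenerate in their supports. Kowalczyk, Pistoia and Vaira \cite{KPV} removed the symmetry in the plane. They keep all three non-degeneracy assumptions, require the nodal set to be a regular closed curve that does not meet $\partial\Omega$, and conjecture that their theorem holds in higher dimensions. A linear theory in that direction is given in \cite{S}. Versions of the converse problem are raised again in \cite{CMP,EFPV}.

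\subsection{Main results}
Fix a compact group $\mathcal G$ of isometries of $\Omega$, which may be trivial. Let $X$ be the space of $\mathcal G$-invariant continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$. If $f,h\in C^1$ and $w\in X\setminus\{0\}$ solves \eqref{lim}, then $\{w=0\}$ has measure zero by unique continuation. Put $c_w=f'(w)$ on $\{w>0\}$ and $c_w=h'(-w)$ on $\{w<0\}$. We call $w$ \emph{non-degenerate} if $-\Delta+c_w$ has no nontrivial invariant element of $H^1_0(\Omega)$ in its kernel. Morse indices are also taken in the invariant class.

\begin{thm}\label{main}
Let $\Omega$ be a bounded $C^2$ domain in $\R^N$, $N\geq 1$, and let $f,h\in C^1[0,\infty)$ with $f(0)=h(0)=0$. Let $w\in X$ be a non-degenerate sign-changing solution of \eqref{lim}. Then for all large $g$ system \eqref{sys} has a solution $(u_g,v_g)\in X^2$ with positive components and the following properties.
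\begin{itemize}
\item[(i)] Both $\|u_g-w^+\|_{L^\infty(\Omega)}$ and $\|v_g-w^-\|_{L^\infty(\Omega)}$ lie between $cg^{-1/4}$ and $Cg^{-1/4}$, with $c,C>0$ independent of $g$.
\item[(ii)] If $y\in\Omega$, $w(y)=0$ and $\nabla w(y)=\lambda^2\nu$ with $\lambda>0$, $|\nu|=1$, then for some bounded $\tau_g$
\[
g^{1/4}(u_g,v_g)(y+g^{-1/4}x)-\lambda(U,V)(\lambda\nu\cdot x+\tau_g)\to0\quad\text{in }C^2_{loc}(\R^N).
\]
\item[(iii)] If $\nabla w\neq0$ on $\{x\in\overline\Omega:w(x)=0\}$, then $(u_g,v_g)$ is the only nonnegative solution in a neighbourhood of $(w^+,w^-)$ in $X^2$ that does not depend on $g$. It is non-degenerate and has the same Morse index as $w$.
\end{itemize}
\end{thm}

Part (ii) is the leading order of the inner expansion in \cite{CS}; we do not estimate its remainder. Existence and the upper bound in (i) come from two more general theorems. Let $\K=(-\Delta)^{-1}$ with Dirichlet conditions, and $T(z)=\K G(z)$.

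\begin{thm}\label{deg}
Let $\Omega$ be a bounded Lipschitz domain and let $f,h$ be locally Lipschitz with $f(0)=h(0)=0$. Let $\mathcal O\subset X$ be bounded and open, with no solution of \eqref{lim} on $\partial\mathcal O$ and $\deg(I-T,\mathcal O,0)\neq0$. Then \eqref{sys} has a nonnegative solution $(u_g,v_g)\in X^2$ for all large $g$, such that every sequence $g_n\to\infty$ has a subsequence along which $(u_g,v_g)\to(w^+,w^-)$ uniformly, for some solution $w\in\mathcal O$. If all solutions in $\mathcal O$ change sign, then $u_g,v_g>0$ for large $g$.
\end{thm}

\begin{thm}\label{rate}
Let $\Omega$ be a bounded $C^2$ domain and let $f,h$ be as in Theorem \ref{deg}. For each $M$ there is $C$ such that every solution of \eqref{sys} with $g\geq1$ and $0\leq u,v\leq M$ satisfies
\[
|u-z^+|+|v-z^-|\leq Cg^{-1/4},\qquad |\nabla u|+|\nabla v|\leq C\qquad\text{in }\Omega,
\]
where $z=\K(h(v)-f(u))$.
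\end{thm}

By interpolation, the convergence in Theorem \ref{main} holds in $C^{0,\alpha}(\overline\Omega)$ with rate $g^{-(1-\alpha)/4}$. Our last result shows that the hypothesis in (iii) cannot be dropped.

\begin{thm}\label{non}
There are a smooth bounded domain $\Omega\subset\R^2$, a smooth function $f=h$ and a sign-changing solution $w$ of \eqref{lim}, non-degenerate for the trivial group, such that \eqref{sys} has two distinct positive solutions for every large $g$, both converging uniformly to $(w^+,w^-)$.
\end{thm}

\begin{rmq}\rm
Theorems \ref{deg}, \ref{rate} and parts (i), (ii) of Theorem \ref{main} hold with the same proofs for invariant $f(x,s),h(x,s)$ in $C^2(\overline\Omega\times[0,\infty))$ that vanish at $s=0$. This gives in every dimension the existence result conjectured in \cite{KPV}.
\end{rmq}

\subsection{Method of proof}
We do not build an approximate solution. The system is cooperative in $(u,-v)$, a structure also used in \cite{BTWW,FS,KPV}. We exploit it to attach a sliding family of barriers to any test function with nonvanishing gradient. This shows that $u-v$ is a viscosity solution of a Poisson equation up to an error $O(g^{-1/4})$, even if sources of either sign are added to the system. That information replaces the cancellation used in \cite{DD}, and lets us compute the degree of \eqref{sys} by a homotopy. Critical points of test functions are handled by a translation argument in the spirit of \cite{BG,IS}.

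The rate is proved by induction on scales. At regular zeros we use the barriers together with half-relaxed limits \cite{BP}, much as in improvement of flatness arguments \cite{DS,W}. At singular zeros the solution is small, so the induction hypothesis improves itself.

Part (iii) follows from the degree formula and convergence of the spectrum, where the upper bound uses second inner variations as in \cite{Le}. Theorem \ref{non} rests on symmetry breaking at a zero of high order.

\subsection{Outline of the paper}
Section \ref{s2} constructs the barriers. Sections \ref{s3} and \ref{s4} prove Theorems \ref{deg} and \ref{rate}. Section \ref{s5} treats the linearized problem and proves Theorem \ref{main}. Section \ref{s6} proves Theorem \ref{non}, and Section \ref{s7} gives applications.

\subsection{Notation}
Throughout, $\e=g^{-1/4}$, and $c,C$ are positive constants independent of $g$. Solutions of Dirichlet problems are extended by zero. We often omit the index along a sequence $g_n\to\infty$.

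\section{Construction of the barriers $(\overline u,\underline v)$}\label{s2}
\subsection{Admissible triples}
Let $D$ be open and $\Lambda\geq1$. Given $u,v\in C^2(D)$ and $q\in C(D)$, set
\[
a=-\Delta u+guv^2,\qquad b=-\Delta v+gvu^2.
\]
We call $(u,v,q)$ \emph{$\Lambda$-admissible} in $D$ if $0\leq u,v\leq\Lambda$, $|a|,|b|,|q|\leq\Lambda$, and
\begin{equation}\label{adm}
\begin{aligned}
a&\geq q-\Lambda v\ \text{ in }D,&\qquad a&\leq q+\Lambda v\ \text{ where }u>\e^4,\\
b&\geq -q-\Lambda u\ \text{ in }D,&\qquad b&\leq -q+\Lambda u\ \text{ where }v>\e^4.
\end{aligned}
\end{equation}
This notion is invariant under $(u,v,q)\mapsto(v,u,-q)$. Bounded nonnegative solutions of \eqref{sys} are admissible with $q=h(v)-f(u)$.

\begin{lem}\label{dec}
Let $\varphi\leq M$ be continuous and satisfy $-\Delta\varphi+P\varphi\leq A$ weakly in $B_\rho(x)$, with constants $P>0$ and $A,M\geq0$. Then $\varphi(x)\leq A/P+2NMe^{-\rho\sqrt{P/N}}$.
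\end{lem}
\begin{proof}
Compare $\varphi(y)$ with $A/P+2Me^{-\rho\sqrt{P/N}}\sum_i\cosh(\sqrt P(y_i-x_i))$.
\end{proof}

In particular, for admissible triples and fixed $c_0,\rho>0$,
\begin{equation}\label{tail}
v\geq c_0\ \text{ in }B_\rho(x)\quad\Longrightarrow\quad u(x)\leq C\e^4.
\end{equation}
For solutions of \eqref{sys} we may take $A=0$, and then $u(x)$ is exponentially small.

\subsection{The one-dimensional profiles}
Let $\omega(t)=1-t$ for $t\leq0$ and $\omega(t)=e^{-t}$ for $t\geq0$. Fix a smooth $A_0>0$ with $A_0=|t|^{-1}$ for $t\leq-1$ and $A_0=1-e^{-t}$ for $t\geq1$. Set
\[
A=A_0-\lambda_0U,\qquad\tilde A(t)=A(-t),\qquad \hat U=U+\kappa A,\qquad\hat V=V-\kappa\tilde A.
\]

\begin{lem}\label{prof}
One can fix $\lambda_0>0$ so that, for all small $\kappa>0$ and all $t\in\R$,
\[
-\hat U''+\hat U(\hat V^+)^2\geq\tfrac\kappa4\,\omega(t),\qquad
-\hat V''+\hat U^2\hat V\leq-\tfrac\kappa4\,\omega(-t)+C\kappa^2.
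\]
\end{lem}
\begin{proof}
Let $F=-A''+V^2A-2UV\tilde A$. Then $F=F_0+2\lambda_0UV^2$, where $F_0$ is the same expression for $A_0$. By (A), $F_0/\omega\to1$ as $t\to\pm\infty$. Hence $F\geq\omega/2$ if $\lambda_0$ is large.

For $\kappa\leq1/(2\lambda_0)$ we have $\hat U\geq U/2+\kappa A_0>0$. By convexity, $(\hat V^+)^2\geq V^2-2\kappa V\tilde A$. Therefore
\begin{align*}
-\hat U''+\hat U(\hat V^+)^2&\geq\kappa F(t)-2\kappa^2A\tilde AV,\\
-\hat V''+\hat U^2\hat V&=-\kappa F(-t)+\kappa^2\big(A^2V-2UA\tilde A-\kappa A^2\tilde A\big).
\end{align*}
We have $|A|\leq C/|t|$ for $t\leq-1$ and $|A|\leq Ct$ for $t\geq1$. So $|A\tilde AV|\leq C\omega(t)$, and the last bracket is at most $C(1+\omega(-t))$. The lemma follows.
\end{proof}

Directly from (A) we also have, with $C$ independent of $\kappa$,
\begin{equation}\label{pb}
\begin{gathered}
|\hat U-t^+|+|\hat V-t^-|\leq C+C\kappa|t|,\qquad|\hat U-t\hat U'|+|\hat V-t\hat V'|\leq C,\\
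|\hat U'-\mathbf 1_{t>0}|+|t\hat U''|\leq C\omega(t)+C\kappa,\qquad|\hat V'+\mathbf 1_{t<0}|+|t\hat V''|\leq C\omega(-t)+C\kappa.
\end{gathered}
\end{equation}

\subsection{The comparison argument}
\begin{prop}\label{touch}
Given $\Lambda$, there are $C,\e_0>0$ such that the following holds for $\e<\e_0$. Let $D$ be bounded and open, and let $(u,v,q)$ be $\Lambda$-admissible in $D$ with $u,v\in C(\overline D)$. Let $Z\in C^3(D)\cap C^1(\overline D)$ satisfy
\begin{gather}
|\nabla Z|\geq1/\Lambda,\qquad|Z|+|\nabla Z|+|D^2Z|+|\nabla\Delta Z|\leq\Lambda\quad\text{in }D,\label{Z}\\
u\leq(Z-\sqrt\e)^++\e^{7/2},\qquad v\geq(Z-\sqrt\e)^-\quad\text{on }\partial D.\label{bc}
\end{gather}
Put $m=\sup_D(u-v-Z)$. Then either $m\leq C\e$, or there is $x_0\in D$ with
\[
(u-v-Z)(x_0)\geq m-C\e\qquad\text{and}\qquad-\Delta Z(x_0)\leq q(x_0)+C\e.
\]
\end{prop}
\begin{proof}
Let $\ell=\e|\nabla Z|^{1/2}$. Then $c\e\leq\ell\leq C\e$ and $g\ell^3=|\nabla Z|^2/\ell$. Since $\Delta|\nabla Z|^2=2|D^2Z|^2+2\nabla Z\cdot\nabla\Delta Z$, we also have $|\nabla\ell|+|\Delta\ell|\leq C\e$. Take $\kappa=K\e$, with $K$ to be fixed. For $0\leq\tau\leq2\Lambda+1$ define
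\[
t=(Z+\tau)/\ell,\qquad\overline u=\ell\,\hat U(t),\qquad\underline v=\ell\,\hat V(t).
\]
Note that $\e|t|\leq C$. For any function $P$,
\[
\Delta(\ell P(t))=P'\Delta Z+(P-tP')\Delta\ell+\ell^{-1}P''|\nabla Z-t\nabla\ell|^2,
\]
and $|\nabla Z-t\nabla\ell|^2=|\nabla Z|^2+O(\e|t|)$. Lemma \ref{prof} and \eqref{pb} thus give, with $c,C$ independent of $K\geq1$,
\begin{align*}
-\Delta\overline u+g\overline u(\underline v^+)^2&\geq(cK-C)\omega(t)-\mathbf 1_{t>0}\Delta Z-CK\e,\\
-\Delta\underline v+g\overline u^2\underline v&\leq-(cK-C)\omega(-t)+\mathbf 1_{t<0}\Delta Z+CK^2\e.
\end{align*}
Fix $K$ with $cK-C\geq\Lambda+1$. For small $\e$ we obtain
\begin{align}
-\Delta\overline u+g\overline u(\underline v^+)^2&>\Lambda\ \text{ if }t\leq0,&&\text{and}\quad\geq-\Delta Z-C\e\ \text{ if }t>0,\label{su}\\
-\Delta\underline v+g\overline u^2\underline v&<-\Lambda\ \text{ if }t\geq0,&&\text{and}\quad\leq\Delta Z+C\e\ \text{ if }t<0.\label{sv}
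\end{align}
Moreover,
\begin{equation}\label{size}
|\overline u-(Z+\tau)^+|+|\underline v-(Z+\tau)^-|\leq C\e,\qquad\overline u\geq c\e^3,\qquad\underline v<0\ \text{ where }Z+\tau\geq\sqrt\e/2.
\end{equation}
The second inequality follows from $\hat U\geq\kappa A_0$. The third holds because $\hat V\leq Ce^{-ct^2}-\kappa/t$ for $t\geq1$.

By \eqref{bc} and \eqref{size}, the strict inequalities $u<\overline u$ and $v>\underline v$ hold on $\partial D$ for every $\tau$. They hold on all of $\overline D$ for $\tau=2\Lambda+1$. Decrease $\tau$ until one of them first fails, or until $\tau=0$. At that value $u\leq\overline u$ and $v\geq\underline v$, so $m\leq\tau+C\e$. If $\tau=0$ we are done. Otherwise equality holds in one of the inequalities at some $x_0\in D$.

Suppose $u=\overline u$ at $x_0$. Then $u>\e^4$ there, and
\[
a\geq-\Delta\overline u+g\overline u(\underline v^+)^2+g\overline u\big(v^2-(\underline v^+)^2\big),
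\]
where the last term is nonnegative. As $a\leq\Lambda$, \eqref{su} forces $t>0$. Hence $\overline u\geq c\e$ and $\underline v\leq C\e$, and the same inequality gives $v\leq C\e$. It follows that $-\Delta Z-C\e\leq a\leq q+C\e$ and $u-v\geq Z+\tau-C\e$ at $x_0$.

Suppose $v=\underline v$ at $x_0$. Then $\underline v\geq0$ and $b\leq-\Delta\underline v+g\overline u^2\underline v$ there. As $b\geq-\Lambda$, \eqref{sv} forces $t<0$, so $u\leq\overline u\leq C\e$. It follows that $-q-C\e\leq b\leq\Delta Z+C\e$ and $u-v\geq-\underline v\geq Z+\tau-C\e$ at $x_0$.
\end{proof}

\begin{rmq}\label{bcrem}\rm
Suppose that admissible triples satisfy $(u_n,v_n)\to(w^+,w^-)$ uniformly near $\overline D$, and that $Z_n\geq w+c_0$ on $\partial D$ for some $c_0>0$. Then \eqref{bc} holds for large $n$. Its second half follows from the uniform convergence, and so does the first half where $w\geq-c_0/2$. Where $w\leq-c_0/2$, use \eqref{tail}.
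\end{rmq}

\section{The degree argument: Existence of a genuine solution}\label{s3}
\subsection{Passing to the limit}
The next proposition extends the two-component case of \cite{DWZ} to admissible triples.

\begin{prop}\label{comp}
Let $g_n\to\infty$ and let $(u_n,v_n,q_n)$ be $\Lambda$-admissible in $D$. Suppose that $q_n$ converges locally uniformly to a locally H\"older continuous function $q$. Then, along a subsequence, $(u_n,v_n)\to(w^+,w^-)$ locally uniformly, where $-\Delta w=q$ in $D$.
\end{prop}
\begin{proof}
By (B) a subsequence converges locally uniformly. By \eqref{tail} the limit has the form $(w^+,w^-)$. Locally in $\{w>0\}$ we have $v_n=O(\e^4)$, so $-\Delta u_n=q+o(1)$. Arguing in the same way for $w<0$, we get $-\Delta w=q$ in $\{w\neq0\}$.

We show that $w$ is a viscosity subsolution in $D$. By symmetry it is then a viscosity solution, hence a classical one. Let $\psi$ be a quadratic polynomial such that $w-\psi$ has a local maximum at $x_1$, and suppose that $-\Delta\psi>q(x_1)$. Adding a constant and a small multiple of $|x-x_1|^2$, we may assume that the maximum is strict and equal to $0$, and that $D^2\psi$ is invertible.

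\emph{First, $\nabla\psi(x_1)=0$.} If not, apply Proposition \ref{touch} in a small ball around $x_1$ with $Z=\psi-\eta$. Here $\eta>0$ is so small that $Z>w$ on the boundary, so Remark \ref{bcrem} applies. Since $m\to\eta$, we get points $x_n\to x_1$ with $-\Delta\psi\leq q_n(x_n)+C\e$. This is a contradiction.

\emph{Second, $w$ is constant near $x_1$.} For small $\xi$, the function $w-\psi(\cdot-\xi)$ attains its maximum over a fixed small ball at an interior point near $x_1$. By the first step, that point is the critical point $y=x_1+\xi$ of $\psi(\cdot-\xi)$. Hence $w(x)-w(y)\leq C|x-y|^2$ for all $x,y$ near $x_1$, and $w$ is constant there.

It follows that $D^2\psi\geq0$, so $q(x_1)<0$, and the constant must be $0$. Thus $u_n,v_n\to0$ uniformly in some ball $B_{2s}(x_1)$. By \eqref{adm}, for small $s$ and large $n$ we have in this ball $b\geq c>0$, and $\Delta u_n\geq c$ wherever $u_n>\e^4$. Suppose $u_n(y)>\e^4$ for some $y\in B_s(x_1)$. Then $u_n-\frac c{4N}|x-y|^2$ can attain its maximum over $\overline B_s(y)$ only on the boundary, so $\sup u_n\geq cs^2/(4N)$. This is false for large $n$. Hence $u_n\leq\e^4$ in $B_s(x_1)$, and $-\Delta v_n\geq c-\Lambda\e^4$ there. This contradicts $v_n\to0$.
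\end{proof}

\subsection{Proof of Theorem \ref{deg}}
Choose $M>1+\sup_{\mathcal O}\|z\|_\infty$. Replace $f(s)$ by $f(\min(s^+,M))$, and $h$ likewise. Let $L$ bound $|f|$, $|h|$ and their Lipschitz constants, and let $g\geq1$. For $(u,v,z)\in X^3$ and $\theta\in[0,1]$ set
\begin{gather*}
q=(1-\theta)(h(v)-f(u))+\theta G(z),\\
a=\max\{q-(1-\theta)h(v),\,-Lgu\},\qquad b=\max\{-q-(1-\theta)f(u),\,-Lgv\},\\
\mathcal T_\theta(u,v,z)=\big(\K(a-guv^2),\ \K(b-gvu^2),\ \K q\big).
\end{gather*}
This is a compact homotopy on bounded sets. The first entry of each maximum has modulus at most $L$.

Consider a fixed point of $\mathcal T_\theta$, or of the map obtained by multiplying its first two components by $\sigma\in[0,1]$. Where $u<0$ we have $-\Delta u\geq0$, so $u\geq0$. Then $-\Delta u\leq L$. The same holds for $v$, so
\begin{equation}\label{apr}
0\leq u,v\leq L\K1.
\end{equation}
Where $u>\e^4=1/g$, the maximum defining $a$ equals its first entry, and similarly for $b$. Hence for every fixed point of $\mathcal T_\theta$ the triple $(u,v,q)$ is $\Lambda$-admissible, with $\Lambda$ independent of $g$ and $\theta$. Put
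\[
\mathcal U=\{(u,v)\in X^2:\ \|u\|_\infty,\|v\|_\infty<1+L\|\K1\|_\infty\}\times\mathcal O.
\]

Take $g_n\to\infty$ and fixed points $(u_n,v_n,z_n)\in\overline{\mathcal U}$ of $\mathcal T_{\theta_n}$. By (B), \eqref{apr} and the compactness of $\K$, along a subsequence $\theta_n$ converges, $z_n\to z$, and $u_n,v_n,q_n$ converge uniformly to locally H\"older limits. By Proposition \ref{comp}, $(u_n,v_n)\to(w^+,w^-)$ with $-\Delta w=\lim q_n=-\Delta z$. So $w=z$ and $\lim q_n=G(w)$. Thus $z$ solves \eqref{lim}, and so $z\notin\partial\mathcal O$.

Together with \eqref{apr}, this shows that for large $g$ no $\mathcal T_\theta$ has a fixed point on $\partial\mathcal U$. The third component of $\mathcal T_1$ is $T(z)$. Letting $\sigma$ go from $1$ to $0$ deforms $\mathcal T_1$ into $(0,0,T(z))$, again without fixed points on $\partial\mathcal U$. Therefore
\begin{equation}\label{degf}
\deg(I-\mathcal T_0,\mathcal U,0)=\deg(I-T,\mathcal O,0)\qquad\text{for all large }g.
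\end{equation}
So $\mathcal T_0$ has a fixed point in $\mathcal U$. There $a=-f(u)$ and $b=-h(v)$, because $u,v\geq0$. The convergence was just proved, and it gives $u,v<M$ for large $g$. Hence $(u,v)$ solves the original system \eqref{sys}. If all solutions in $\mathcal O$ change sign, then $u,v\not\equiv0$ for large $g$, and both are positive by the strong maximum principle.\qed

\section{The rate of convergence}\label{s4}
In this section $\Omega$ is $C^2$, $(u,v)$ is a nonnegative solution of \eqref{sys}, and $L$ is a Lipschitz constant of $f,h$ on $[0,M]$. We write
\[
W=u-v,\qquad q=h(v)-f(u),\qquad\mu=guv(u-v),\qquad d(x)=\dist(x,\R^N\setminus\Omega),
\]
so that $-\Delta W=q+\mu$ in $\Omega$.

\subsection{Preliminary estimates}
\begin{lem}\label{aux}
Let $u,v\leq M$ in $B_{2\rho}(y)$ and let $\e$ be small.
\begin{itemize}
\item[(a)] $\min(u,v)(x)\leq\osc_{B_\e(x)}W+C\e$ for $x\in B_\rho(y)$.
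\item[(b)] If $v\geq c_0d-2\sqrt\e$ in $B_{2\rho}(y)$, then $u\leq Ce^{-c\e^{-1/3}}$ in $B_\rho(y)$.
\end{itemize}
The constants depend only on $N,M,L,\rho,c_0$ and a lower bound for the radius of exterior tangent balls.
\end{lem}
\begin{proof}
(a) Say $u(x)\leq v(x)$, and let $s$ be the oscillation. Then $v\geq u-s$ in $B_\e(x)$, so $\Delta u\geq g(u-s)^3-LM$ where $u>s$. The function $\Xi(\xi)=(1-|\xi|^2)^{-1}$ satisfies $\Delta\Xi\leq C\Xi^3$ in $B_1$. Hence for large $C_1$ the function $u-s-C_1\e\,\Xi((\cdot-x)/\e)$ has no positive maximum in $B_\e(x)$.

(b) Let $\sigma=\e^{1/3}$. If $d(x)\geq\sigma$, then $v\geq c_0\sigma/4$ in $B_{\sigma/2}(x)$, and Lemma \ref{dec} gives $u(x)\leq\frac12\sup_{B_{\sigma/2}(x)}u$. If $d(x)<\sigma$, then $u$ vanishes on a ball of radius $\sigma/2$ inside $B_{2\sigma}(x)$. Since $-\Delta u\leq Lu$ weakly across $\partial\Omega$, the mean value inequality gives $u(x)\leq(1-4^{-N}+C\sigma^2)\sup_{B_{2\sigma}(x)}u$. Iterating these bounds about $\rho/(2\sigma)$ times proves (b).
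\end{proof}

For a ball $B$ define
\[
\E(B)=\inf\big\{\|\phi\|_{L^\infty(\Omega\cap B)}:\ -\Delta\phi=\mu\text{ in }\Omega\cap B\big\}.
\]
Let $\phi_B$ be the solution of $-\Delta\phi=\mu$ in $\Omega\cap B$ with zero boundary values. By the maximum principle,
\begin{equation}\label{E1}
\|\phi_B\|_\infty\leq2\E(B).
\end{equation}
If $\overline B$ is covered by finitely many balls $B_i$, then
\begin{equation}\label{E2}
\E(B)\leq C\max_i\E(B_i),
\end{equation}
where $C$ depends only on the balls. Indeed, if $\chi_i$ is a subordinate partition of unity and $\phi_i=\phi_{B_i}$, then in $\Omega\cap B$
\[
-\Delta\sum\chi_i\phi_i=\mu-\sum\big(2\operatorname{div}(\phi_i\nabla\chi_i)-\phi_i\Delta\chi_i\big).
\]
By \cite[Thm.~8.16]{GT}, the last sum is the Laplacian of a function bounded by $C\max\|\phi_i\|_\infty$.

\subsection{The local estimate}
Let $S(x,r)=\sup_{B_{2r}(x)}(u+v)$.

\begin{prop}\label{loc}
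There are $r_0,K>0$, depending only on $\Omega,M,L$, such that if $u,v\leq M$ then
\[
\E(B_r(x))\leq K\e\big(S(x,r)/r\big)^{1/2}\qquad\text{for all }x\in\R^N,\ 0<r\leq r_0.
\]
\end{prop}
\begin{proof}
\emph{Step 1: rescaling.} Subtracting from $W$ the Newtonian potential of $q\mathbf 1_{B_r(x)}$ shows that $\E(B_r(x))\leq CS(x,r)$ for $r\leq1$. So for each solution the ratio $\E(B_r(x))/[\e(S(x,r)/r)^{1/2}]$ is bounded; we set it equal to $0$ if $S=0$.

If the proposition fails, there are solutions for which the supremum of this ratio over all $x$ and all $r\leq1/n$ is at least $n$. Choose $(x_n,r_n)$ where the ratio is at least half of that supremum. With $S_n=S(x_n,r_n)$, put
\[
(u_n,v_n)=S_n^{-1}(u,v)(x_n+r_n\,\cdot\,).
\]
This pair solves a system of the same form in $\Omega_n=(\Omega-x_n)/r_n$. Its coupling parameter is $\e_n^{-4}:=gS_n^2r_n^2$, and its nonlinearities have Lipschitz constant $Lr_n^2\to0$. The ratio is invariant under this scaling. From now on all quantities refer to the rescaled problem. We have $u_n+v_n\leq1$ in $B_2$, and $\delta_n:=\E(B_1)$ satisfies
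\begin{equation}\label{ind}
n\e_n/2\leq\delta_n\leq C,\qquad\E(B_\rho(y))\leq2\delta_n\big(S(y,\rho)/\rho\big)^{1/2}\quad(y\in\R^N,\ \rho\leq1).
\end{equation}
In particular $\e_n\to0$ and $\e_n=o(\delta_n)$.

Along a subsequence, $\Omega_n$ converges locally to $\Omega_\infty$, which is $\R^N$ or a half-space. The usual exterior ball barrier gives $u_n+v_n\leq Cd$ on compact subsets of $B_2$. With Proposition \ref{comp} we get $(u_n,v_n)\to(W_\infty^+,W_\infty^-)$ locally uniformly in $B_2$. Here $W_\infty$ is harmonic in $\Omega_\infty\cap B_2$ and zero outside $\Omega_\infty$. By odd reflection, its restriction to $\Omega_\infty$ extends harmonically across $\partial\Omega_\infty$. Subtracting from $W_n$ this extension and the potential of $q_n\to0$, we find that $\delta_n\to0$.

Cover $\overline B_{3/2}$ by balls of radius $1/8$ centred in it. By \eqref{E1}--\eqref{ind}, the functions $\Phi_n=\phi_{B_{3/2}}/\delta_n$ are uniformly bounded. Also $W_\infty\not\equiv0$, since otherwise the same estimates give $\delta_n=o(\delta_n)$.

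We claim that a subsequence of $\Phi_n$ converges locally uniformly in $B_{3/2}$ to a function $\Phi$ that is harmonic in $\Omega_\infty\cap B_{3/2}$. Granting this, $\Phi$ vanishes outside $\Omega_\infty$, so it has a harmonic extension $\tilde\Phi$ by reflection. The competitor $\delta_n(\Phi_n-\tilde\Phi)$ then gives $\E(B_1)=o(\delta_n)$, a contradiction. It remains to prove the claim.

Locally in $\{W_\infty\neq0\}$ the function $\mu_n$ is exponentially small, so $\Delta\Phi_n\to0$. Passing to a subsequence, $\Phi_n$ converges locally uniformly in this set to a harmonic function. Outside $\overline\Omega_\infty$ it is eventually zero. The remaining points $y\in B_{3/2}$ are treated in Steps 2 and 3.

\emph{Step 2: $y\in\Omega_\infty$, $W_\infty(y)=0$ and $\nabla W_\infty(y)\neq0$.} We work in a small ball around $y$ on which $|\nabla W_\infty|\geq c$. The function $Y_n=W_n-\delta_n\Phi_n$ solves $-\Delta Y_n=q_n$, so $Y_n\to W_\infty$ in $C^{1,1/2}$. Hence $W_n$ oscillates by $O(\delta_n)$ on balls of radius $\delta_n$. By Lemma \ref{aux}(a), so do $u_n$ and $v_n$. Therefore $q_n$ oscillates by $o(\delta_n)$ on such balls.

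Let $\tilde Y_n$ be the mollification of $Y_n$ at scale $\delta_n$ with an even kernel. Then
\[
|\tilde Y_n-Y_n|+|\Delta\tilde Y_n+q_n|=o(\delta_n),\qquad|\nabla\Delta\tilde Y_n|=o(1),
\]
and $D^2\tilde Y_n$ is bounded by the Schauder estimates.

Let $\Phi^*(x)=\limsup_{n\to\infty,\,x'\to x}\Phi_n(x')$, and let $\Phi_*$ be the corresponding lower limit. We show that $\Phi^*$ is subharmonic near $y$. Let $\psi$ be a quadratic polynomial such that $\Phi^*-\psi$ has a strict maximum $0$ at $x_1$ over a small closed ball $\overline D$ centred at $x_1$. Choose a smooth $\chi\geq0$ that vanishes near $x_1$, is positive on $\partial D$, and has $|\nabla\chi|\leq c/2$. Then
\[
Z_n=\tilde Y_n+\delta_n(\psi-1)+\chi
\]
satisfies \eqref{Z} uniformly in $n$, and \eqref{bc} by Remark \ref{bcrem}. Moreover,
\[
W_n-Z_n=\delta_n\big(\Phi_n-\psi+1+o(1)\big)-\chi.
\]
Along a subsequence its supremum is at least $(1-o(1))\delta_n\gg\e_n$. So Proposition \ref{touch} gives points $x_n'$ with $(\Phi_n-\psi)(x_n')\geq-o(1)$ and $-\Delta Z_n(x_n')\leq q_n(x_n')+C\e_n$. The first inequality implies $x_n'\to x_1$. The second then reads $-\delta_n\Delta\psi\leq o(\delta_n)$. Thus $\Delta\psi\geq0$, and $\Phi^*$ is subharmonic.

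By symmetry $\Phi_*$ is superharmonic. The nonnegative subharmonic function $\Phi^*-\Phi_*$ vanishes off the null set $\{W_\infty=0\}$. By the mean value inequality it vanishes identically. So $\Phi_n$ converges uniformly near $y$ to a harmonic function.

\emph{Step 3: singular zeros and boundary points.} For these points we show that
\begin{equation}\label{small}
\lim_{\rho\to0}\limsup_{n\to\infty}\E(B_\rho(y))/\delta_n=0.
\end{equation}
If $y\in\overline\Omega_\infty$ and $W_\infty(y)=|\nabla W_\infty(y)|=0$, then $\limsup_nS(y,\rho)\leq C\rho^2$, and \eqref{small} follows from \eqref{ind}.

Now let $y\in\partial\Omega_\infty$ with $\nabla W_\infty(y)\neq0$. By symmetry we may assume that $W_\infty<0$ in $\Omega_\infty\cap B_{5\rho}(y)$, with $B_{5\rho}(y)\subset B_{3/2}$. For $x_1\in\partial\Omega_n\cap B_\rho(y)$ let $B_\rho(y_1)\subset\Omega_n$ be the ball tangent at $x_1$. Take
\[
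D=\Omega_n\cap\{\rho/2<|x-y_1|<2\rho\},\qquad Z=\sqrt{\e_n}+\eta\big(\rho^{-N}-|x-y_1|^{-N}\big).
\]
For a small fixed $\eta>0$ and large $n$, \eqref{bc} holds on each part of $\partial D$:
\begin{itemize}
\item on $\partial\Omega_n$, because $u_n=v_n=0$ and $Z\geq\sqrt{\e_n}$;
\item on the outer sphere, because $u_n\to0$ and $Z\geq c$;
\item on the inner sphere, because $v_n\geq c_0$ near it, so that \eqref{tail} applies.
\end{itemize}
Since $-\Delta Z\geq c$ and $q_n\to0$, Proposition \ref{touch} gives $W_n\leq Z+C\e_n$ in $D$. Evaluating along the normal at $x_1$, we obtain $v_n\geq cd-2\sqrt{\e_n}$ in $B_{\rho/3}(y)$. By Lemma \ref{aux}(b), $\mu_n$ is exponentially small in $B_{\rho/6}(y)$. This proves \eqref{small}.

\emph{Step 4: proof of the claim.} The function $\Phi_n-\phi_{B_\rho(y)}/\delta_n$ is uniformly bounded, harmonic in $\Omega_n\cap B_\rho(y)$, and zero on $\partial\Omega_n\cap B_\rho(y)$. So it is uniformly Lipschitz in $B_{\rho/2}(y)$. By \eqref{E1} and \eqref{small}, the sequence $\Phi_n$ is equicontinuous at the points of Step 3. Hence it converges locally uniformly in all of $B_{3/2}$.

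The limit is bounded, and harmonic in $\Omega_\infty\cap B_{3/2}$ outside $\Sigma=\{W_\infty=|\nabla W_\infty|=0\}$. The singular set of a nonzero harmonic function lies in a countable union of smooth submanifolds of codimension two, and is empty if $N=1$. So $\Sigma$ is polar and therefore removable. The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}
We may assume that $\e$ is small. Take a ball $B\supset\overline\Omega$, so that $\phi_B=W-z$. Proposition \ref{loc}, \eqref{E1} and \eqref{E2} give $|W-z|\leq C\e$. Since $z$ is uniformly Lipschitz, Lemma \ref{aux}(a) gives $\min(u,v)\leq C\e$. The first estimate follows, because $u=W^++\min(u,v)$ and $v=W^-+\min(u,v)$.

Let $s=|z(x)|\geq C_1\e$ with $C_1$ large. In $B_{cs}(x)$ one component is at least $s/2$ and the other is at most $C\e$. By Lemma \ref{dec}, the latter is at most $C\e e^{-cs^2/\e^2}$ at $x$. Hence
\begin{equation}\label{gauss}
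guv\leq C\e^{-2}e^{-cz^2/\e^2},\qquad guv(u+v)\leq C\e^{-1}e^{-cz^2/\e^2}\qquad\text{in }\Omega.
\end{equation}
So $|\Delta u|+|\Delta v|\leq C/\e$, while $u$ and $v$ oscillate by $O(\e)$ on balls of radius $\e$. The interior and boundary gradient estimates on such balls finish the proof.\qed

\section{Linear analysis}\label{s5}
In this section $f,h\in C^1$, $w\in X$ is a sign-changing solution of \eqref{lim}, and $(u,v)=(u_n,v_n)\in X^2$ are positive solutions of \eqref{sys} with $g_n\to\infty$ and
\begin{equation}\label{close}
|u-w^+|+|v-w^-|\leq C\e.
\end{equation}
Then \eqref{gauss} holds with $w$ in place of $z$.

\begin{lem}\label{blow}
Let $y_n\to y\in\Omega$, $w(y_n)=0$, and $\nabla w(y)=\lambda^2\nu$ with $\lambda>0$, $|\nu|=1$. Then along a subsequence $\e^{-1}(u,v)(y_n+\e x)\to\lambda(U,V)(\lambda\nu\cdot x+\tau)$ in $C^2_{loc}(\R^N)$, for some $\tau\in\R$.
\end{lem}
\begin{proof}
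By \eqref{close} and elliptic estimates, a subsequence converges to an entire solution of $\Delta\tilde u=\tilde u\tilde v^2$, $\Delta\tilde v=\tilde v\tilde u^2$ at bounded distance from $\lambda^2((\nu\cdot x)^+,(\nu\cdot x)^-)$. It is positive by the strong maximum principle. Now apply (C) and (A).
\end{proof}

\subsection{Convergence of the spectrum}
After changing the sign of the second component, the linearization of \eqref{sys} is
\[
\mathcal L\binom\phi\psi=\binom{-\Delta\phi+(f'(u)+gv^2)\phi-2guv\psi}{-\Delta\psi+(h'(v)+gu^2)\psi-2guv\phi}.
\]
Let $\Q_n$ be its quadratic form on $H^1_0(\Omega)^2$, and let $\Q(\varphi)=\int|\nabla\varphi|^2+c_w\varphi^2$. We write $\iota\varphi=(\varphi\mathbf 1_{w>0},\varphi\mathbf 1_{w<0})$.

\begin{prop}\label{spec}
Assume that $\nabla w\neq0$ on $\{x\in\overline\Omega:w(x)=0\}$. Then, in the invariant class, the $j$-th eigenvalue of $\mathcal L$ converges to the $j$-th eigenvalue of $-\Delta+c_w$, for every $j$.
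\end{prop}
\begin{proof}
The set $\Gamma=\{x\in\Omega:w(x)=0\}$ is a compact hypersurface. By the min-max principle it suffices to prove two statements.
\begin{itemize}
\item[(I)] If $(\phi_n,\psi_n)$ is bounded in $L^2$ and $\Q_n(\phi_n,\psi_n)\leq C$, then along a subsequence $(\phi_n,\psi_n)\to\iota\varphi$ in $L^2$, where $\varphi\in H^1_0$ and $\Q(\varphi)\leq\liminf\Q_n(\phi_n,\psi_n)$.
\item[(II)] For $\varphi$ in a dense subspace of the invariant functions in $H_0^1$, there are invariant pairs $(\phi_n,\psi_n)\to\iota\varphi$ in $L^2$ with $\Q_n(\phi_n,\psi_n)\to\Q(\varphi)$. On a finite-dimensional subspace they can be chosen to depend linearly on $\varphi$.
\end{itemize}

\emph{Proof of (I).} If $\sum\chi_j^2=1$, then
\[
\Q_n(\phi,\psi)=\sum\Q_n(\chi_j\phi,\chi_j\psi)-\int\sum|\nabla\chi_j|^2(\phi^2+\psi^2),
\]
and the same identity holds for $\Q$. So it is enough to prove (I), together with the bound $\Q_n\geq-C\|\cdot\|_{L^2}^2$, for pairs supported in a small ball $B$. We write $2B$ for the concentric double ball.

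Suppose that the closure of $2B$ does not meet $\Gamma$, say $w\geq cd$ in $2B$. Then $guv\to0$ uniformly in $B$ by Lemma \ref{aux}(b). So the lower bound holds, $(\phi_n,\psi_n)$ is bounded in $H^1$, and $\int u^2\psi_n^2\to0$. Statement (I) follows by weak lower semicontinuity.

Now let $B$ be centred on $\Gamma$, with $2B\Subset\Omega$ and $\partial_\nu w\geq c$ in $2B$ for a fixed unit vector $\nu$. By \eqref{close}, \eqref{gauss} and the gradient estimate on balls of radius $c|w|$,
\begin{equation}\label{grad}
|\nabla(u-w^+)|+|\nabla(v-w^-)|\leq C\e/|w|\qquad\text{in }2B\cap\{|w|\geq\e\}.
\end{equation}
Combining this with Lemma \ref{blow}, for each $R$ and large $n$ we have in $2B$
\begin{equation}\label{mono}
\begin{gathered}
\partial_\nu u\geq c_R\ \text{ if }w\geq-R\e,\qquad-\partial_\nu v\geq c_R\ \text{ if }w\leq R\e,\\
u,v\geq c_R\e\ \text{ if }|w|\leq R\e.
\end{gathered}
\end{equation}
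Fix $R_0$ such that $v\geq\max(3u,\e)$ where $w\leq-R_0\e$, and $u\geq\max(3v,\e)$ where $w\geq R_0\e$.

We have $\mathcal L(\partial_\nu u,-\partial_\nu v)=0$. The function $(\partial_\nu u)^-$ is supported in $\{w\leq-R_0\e\}$, where $-\partial_\nu v>0$. Hence it is a bounded subsolution of $-\Delta+\frac12\e^{-2}$ in $2B$. By Lemma \ref{dec} it is exponentially small in $B$. The same holds for $(\partial_\nu v)^+$. So
\[
\alpha=\partial_\nu u+\e^5>0,\qquad\beta=-\partial_\nu v+\e^5>0\qquad\text{in }B.
\]
The first component of $\mathcal L(\alpha,\beta)$ is $\e^5(f'(u)+gv^2-2guv)$. It is nonnegative where $w\leq-R_0\e$, and at least $-C\e\alpha$ elsewhere by \eqref{mono}. The second component is similar. Writing $\phi=\alpha\xi$, $\psi=\beta\zeta$ and integrating by parts, we get
\begin{equation}\label{gs}
\Q_n(\phi,\psi)\geq\int\alpha^2|\nabla\xi|^2+\beta^2|\nabla\zeta|^2+2guv\alpha\beta(\xi-\zeta)^2-C\e\int(\phi^2+\psi^2).
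\end{equation}
This proves the lower bound.

For the sequence in (I), \eqref{mono} and \eqref{gs} give $\int_{\{|w|\leq R\e\}}(\xi-\zeta)^2\leq C_R\e^2$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Then
\[
\Xi_n=\chi(w/\e)\xi+(1-\chi(w/\e))\zeta
\]
is bounded in $H^1_0(B)$. Along a subsequence, $\Xi_n\to\Xi$ weakly in $H^1$ and strongly in $L^2$.

Put $\varphi=\Xi\,\partial_\nu w$. The functions $\alpha,\beta$ are bounded, and by \eqref{grad} $(\alpha,\beta)\to\iota(\partial_\nu w)$ locally uniformly off $\Gamma$. On $\{w\geq\e\}$ we have $\phi_n=\alpha\Xi_n$. On $\{|w|\leq R\e\}$ the integral of $\phi_n^2$ tends to $0$, because $\xi-\Xi_n\to0$ in $L^2$ there. Finally, $\Q_n\leq C$ and $guv\leq C\e^{-2}$ give $\int v^2\phi_n^2\leq C\e^2$, so $\int_{\{w\leq-R\e\}}\phi_n^2\leq C/R^2$ for large $R$. The same applies to $\psi_n$. Hence $(\phi_n,\psi_n)\to\iota\varphi$ in $L^2$. By \eqref{gs},
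\[
\liminf\Q_n(\phi_n,\psi_n)\geq\int(\partial_\nu w)^2|\nabla\Xi|^2=\Q(\varphi),
\]
where the equality holds because $(-\Delta+c_w)\partial_\nu w=0$.

\emph{Proof of (II).} The functions $\varphi=\varphi_0+Y\cdot\nabla w$, with $\varphi_0\in C_c^\infty(\Omega\setminus\Gamma)$ and $Y\in C_c^\infty(\Omega;\R^N)$, are dense in $H_0^1$. By averaging over $\mathcal G$, those with $\varphi_0$ invariant and $Y$ equivariant are dense in the invariant class. Take
\[
(\phi_n,\psi_n)=\iota\varphi_0+(Y\cdot\nabla u,-Y\cdot\nabla v).
\]
The terms of $\Q_n$ that involve $\varphi_0$ converge. Indeed, locally in $\Omega\setminus\Gamma$ we have $C^2$ convergence, and the smaller component is exponentially small in $C^2$.

For the remaining term, write $u_i=\partial_iu$ and sum over repeated indices. Testing $\mathcal L(u_i,-v_i)=0$ with $Y^iY^j(u_j,-v_j)$ gives
\[
\Q_n(Y\cdot\nabla u,-Y\cdot\nabla v)=\int u_iu_j\nabla Y^i\cdot\nabla Y^j+Y^j\partial_kY^i(u_iu_{jk}-u_ju_{ik})+(\text{the same for }v).
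\]
Now $u_iu_{jk}-u_ju_{ik}=\partial_j(u_iu_k)-\partial_i(u_ju_k)$. So the right-hand side equals $\int\mathcal A(\nabla u)+\mathcal A(\nabla v)$, where $\mathcal A$ is a quadratic form whose bounded coefficients depend only on $Y$. The same computation gives $\Q(Y\cdot\nabla w)=\int\mathcal A(\nabla w)$. Since $\nabla u\to\nabla w^+$ and $\nabla v\to\nabla w^-$ boundedly a.e., (II) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $\{w=0\}$ is a null set, dominated convergence shows that $T$ is Fr\'echet differentiable at $w$, with $T'(w)\varphi=-\K(c_w\varphi)$. By non-degeneracy $I-T'(w)$ is invertible on $X$. So on a small ball $\mathcal O$ centred at $w$,
\[
\|z-w\|_\infty\leq C\|z-T(z)\|_\infty,\qquad\deg(I-T,\mathcal O,0)=(-1)^m,
\]
where $m$ is the Morse index of $w$. By Section \ref{s3}, for large $g$ the map $\mathcal T_0$ has fixed points $(u,v,z)\in\mathcal U$, and each of them gives a positive solution of \eqref{sys}. For each of them, Theorem \ref{rate} yields
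\[
z-T(z)=\K\big(h(v)-h(z^-)-f(u)+f(z^+)\big)=O(\e).
\]
Hence $z-w=O(\e)$, and \eqref{close} holds. This is the upper bound in (i).

Part (ii) follows from Lemma \ref{blow}, if we define $\tau_g$ by $\lambda U(\tau_g)=\e^{-1}u_g(y)$. As $w$ changes sign, some ball contained in $\{w>0\}$ touches $\{w=0\}$ at a point $y\in\Omega$. By Hopf's lemma $\nabla w(y)\neq0$. Then (ii) gives $u_g(y),v_g(y)\geq c\e$, which is the lower bound in (i).

Assume now the hypothesis of (iii). By Proposition \ref{spec}, for large $g$ every fixed point of $\mathcal T_0$ in $\mathcal U$ gives a non-degenerate solution of Morse index $m$. At such a point $u,v>0$ in $\Omega$, so $\mathcal T_0$ is differentiable there, again by dominated convergence. Since $\mathcal T_0$ does not depend on $z$, the fixed point is isolated with index $(-1)^m$. By \eqref{degf} there is exactly one fixed point. Finally, every nonnegative solution in a small fixed neighbourhood of $(w^+,w^-)$ in $X^2$ has $\K(h(v)-f(u))\in\mathcal O$, and so comes from this fixed point.\qed

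\section{Failure of uniqueness at a singular zero}\label{s6}
We now prove Theorem \ref{non}. Steps 1 and 2 follow the classical constructions of stable solutions in dumbbell domains \cite{D2} and of local minimizers \cite{KS}.

\emph{Step 1: the limit solution.} Let $\gamma$ be smooth and odd, with $\gamma=0$ on $[0,\delta]$, $\gamma=1$ on $[2\delta,\infty)$ and $0\leq\gamma'\leq2/\delta$. Take $f=h=-\gamma$. Then \eqref{lim} is the Euler--Lagrange equation of
\[
J(w)=\int\Big(\frac12|\nabla w|^2-\int_0^w\gamma(s)\,ds\Big).
\]
As $\delta\to0$, the nonnegative minimizers $w_0$ of $J$ in $H^1_0(B_1)$, $B_1\subset\R^2$, converge in $C^1(\overline B_1)$ to $(1-|x|^2)/4$. Hence $\gamma'(w_0)\leq C\delta(1-|x|)^{-2}$. By Hardy's inequality we can fix $\delta$ so that every such $w_0$ is nonzero and
\begin{equation}\label{st}
\int\gamma'(w_0)\varphi^2\leq\frac12\int|\nabla\varphi|^2\qquad\text{for }\varphi\in H^1_0(B_1).
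\end{equation}

Let $p\geq4$ be an integer. Consider the sector $\mathcal S=\{0<\theta<\pi/p\}$, and let $\sigma_1,\sigma_2$ be the reflections in its sides. Take a closed unit disc inside $\mathcal S$, join it to the origin by a segment, and let $F$ be the union of all images of this set under the group generated by $\sigma_1,\sigma_2$. Let $\Omega_j\supset F$ be smooth domains, invariant under this group and decreasing to $F$, with $\Omega_j\cap\mathcal S$ connected.

Let $w_j\geq0$ minimize $J$ in $H^1_0(\Omega_j\cap\mathcal S)$. Extended by odd reflections, it solves \eqref{lim} in $\Omega_j$. A function in $H^1(\R^2)$ that vanishes a.e.\ outside $F$ belongs to $H^1_0$ of the union of the $2p$ discs. So along a subsequence $|w_j|$ converges in $L^2$ to a copy of a minimizer $w_0$ on each disc.

Suppose that for infinitely many $j$ there are $\varphi_j\in H^1_0(\Omega_j)$ with $1=\int|\nabla\varphi_j|^2\leq\int\gamma'(w_j)\varphi_j^2$. A weak limit of $\varphi_j$ then contradicts \eqref{st}. So for large $j$ the solution $w=w_j$ in $\Omega=\Omega_j$ is non-degenerate with Morse index $0$. It is positive in $\Omega\cap\mathcal S$ and harmonic near the origin. Hence it vanishes there to order exactly $p$.

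\emph{Step 2: a stable solution of the system.} We have
\[
J(w+\varphi)-J(w)\geq c\|\nabla\varphi\|_{L^2}^2-C\|\varphi\|_{L^2}\|\varphi\|_{L^4}^2.
\]
So $w$ is the only minimizer of $J$ in a closed $L^2$-ball of some radius $\eta$ around $w$. Minimize
\[
J(u)+J(v)+\frac g2\int u^2v^2
\]
over pairs in $H_0^1(\Omega)^2$ with $\||u|-|v|-w\|_{L^2}\leq\eta$. We may take the minimizer $(u,v)$ nonnegative. The minimum is at most $J(w)$, and weak limits as $g\to\infty$ are segregated. It follows that
\begin{equation}\label{H1}
(u,v)\to(w^+,w^-)\ \text{ in }H^1,\qquad g\int u^2v^2\to0.
\end{equation}
For large $g$ the constraint is inactive. So $(u,v)$ is a positive solution of \eqref{sys} with nonnegative second variation. It is bounded by $\K1$, so by (B) the convergence is uniform.

The pairs $(v\circ\sigma_i,u\circ\sigma_i)$ are solutions with the same limit. The theorem therefore follows if, for some $p$ and all large $g$, the minimizer does not satisfy
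\begin{equation}\label{sym}
v=u\circ\sigma_1=u\circ\sigma_2.
\end{equation}

\emph{Step 3: symmetric solutions are unstable.} Suppose that, for every $p$, \eqref{sym} holds for arbitrarily large $g$. Then $u$ and $v$ are invariant under rotation by $2\pi/p$, and $u(0)=v(0)$. Write $\overline\varphi(r)$ for the mean of $\varphi$ on $\partial B_r$, and put $H=\overline{u^2+v^2}$.

In a small disc $B_{r_0}$ we have $u,v<\delta$ for large $g$, so $f(u)=h(v)=0$ there. By Almgren's monotonicity formula \cite{BTWW}, the frequency
\[
\mathcal N(r)=\frac1{2\pi H(r)}\int_{B_r}|\nabla u|^2+|\nabla v|^2+gu^2v^2
\]
is nondecreasing on $(0,r_0]$. Also
\[
0\leq rH'=\frac1\pi\int_{B_r}|\nabla u|^2+|\nabla v|^2+2gu^2v^2\leq4\mathcal NH.
\]
Since $w$ vanishes to order $p$, by \eqref{H1} we may choose $r_0$ small and then $g$ large so that $\mathcal N(r_0)\leq2p$ and $H(r_0/2)\geq p\,u(0)^2$. Then $H(r)/r^{8p}$ is nonincreasing on $(0,r_0]$. Set
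\[
(u_p,v_p)(x)=\frac1{u(0)}(u,v)\Big(\frac x{\sqrt g\,u(0)}\Big).
\]
This pair solves $\Delta u_p=u_pv_p^2$, $\Delta v_p=v_pu_p^2$ in a disc, with $u_p(0)=v_p(0)=1$.

Fix $M>8$. For $p>M^2$ let $R_p$ be the radius at which $\overline{u_p^2+v_p^2}=M^2$, and let $R_p'=(1+1/p)R_p$. Every nonnegative subharmonic $\varphi$ that is invariant under rotation by $2\pi/p$ satisfies
\[
\sup_{B_r}\varphi\leq4\,\overline\varphi\big((1+1/p)r\big).
\]
To see this, apply the mean value inequality on the $p$ disjoint discs of radius $r/p$ centred at the rotated images of a point of $\partial B_r$. Taking $\varphi=u_p^2+v_p^2$ and using the monotonicity of $H/r^{8p}$, and then taking $\varphi=u_p+v_p$, we get
\[
u_p,v_p\leq CM\ \text{ in }B_{R'_p},\qquad\overline{u_p}(R_p')\geq M/8,
\]
with $C$ independent of $p$. The equation gives $0\leq\overline{u_p}\,'(r)\leq CM^3r$ on $[0,R_p']$. So along a subsequence $R_p\to R\in(0,\infty]$.

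By elliptic estimates and \eqref{sym}, $u_p$ and $v_p$ converge locally uniformly in $B_R$ to the same bounded radial function $\Psi$, with $\Delta\Psi=\Psi^3$ and $\Psi(0)=1$. The solution of this initial value problem blows up at a finite radius $R_*$. Hence $R<R_*$ and $\Psi(R)\geq M/8$.

Testing the second variation with $(\varphi,-\varphi)$ and letting $p\to\infty$ gives
\[
\int|\nabla\varphi|^2\geq\int\Psi^2\varphi^2\qquad\text{for }\varphi\in C_c^\infty(B_R).
\]
Letting $M\to\infty$, this holds for all $\varphi\in C_c^\infty(B_{R_*})$. On the other hand, $\Psi'\geq0$ and $\Psi''\leq\Psi^3$, so $\Psi'\leq\Psi^2/\sqrt2$. Integrating up to $R_*$ gives $\Psi^2\geq2(R_*-r)^{-2}$. This is impossible, because the best constant in Hardy's inequality is $1/4$.\qed

\section{Applications of the main result}\label{s7}
Let $\Omega$ be a ball or an annulus and $\mathcal G=O(N)$. A nontrivial radial solution of \eqref{lim} has only simple zeros, by uniqueness for the radial equation. So all three parts of Theorem \ref{main} apply to every radial nodal solution that is non-degenerate in the radial class, whatever its number of zeros. The extension to several zeros was anticipated in \cite{CS} under further non-degeneracy assumptions. None of these is needed.

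Next let $f(s)=h(s)=s^3-\lambda s$. Let $\lambda_*$ be a Dirichlet eigenvalue, other than the first, that is simple in the invariant class. For $\lambda$ slightly larger than $\lambda_*$, a sign-changing solution of \eqref{lim} bifurcates from zero. It is non-degenerate by the exchange of stability theorem \cite{CR}, so Theorem \ref{main} applies whatever its nodal set. For instance, in a disc with a dihedral group $\mathcal G$, this includes solutions close to a multiple of $J_p(\sqrt{\lambda_*}\,r)\cos p\theta$ with $p\geq2$. Their nodal sets contain $p$ diameters, which cross at the centre and reach the boundary.

\end{document}
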